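# A short proof of the nonlinear Bismut–Elworthy formula for quadratic BSDEs in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addona, Bandini and Masiero proved a Bismut–Elworthy formula for quadratic backward stochastic differential equations (BSDEs) driven by a dissipative evolution equation in a Banach space. We give a short proof under weaker hypotheses. It does not smooth the data, differentiate the backward equation, identify $Z$ with a gradient, or bound $Z$ pointwise. These steps are replaced by a small-time estimate for $\int|Z|^2$, obtained by multiplying two submartingale inequalities.

## 1. Introduction

### The theorem

Let $E$ be a real separable Banach space, continuously and densely embedded in a real separable Hilbert space $H$ with norm $|\cdot|$. Let $W$ be a cylindrical Wiener process on $H$, with its augmented natural filtration. Put $S(r)=e^{rA}$ and $G=(-A)^{-\alpha}$, where $0\le\alpha<\frac12$. On $[t,T]$ consider

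$$
\begin{aligned}
dX_r&=(AX_r+F(X_r))\,dr+G\,dW_r,\qquad X_t=x\in E,\\
Y_s&=\phi(X_T)+\int_s^T\psi(r,X_r,Y_r,Z_r)\,dr-\int_s^T\langle Z_r,dW_r\rangle .
\end{aligned}\tag{1}
$$

We assume the following.

- **(H1)** $S$ is an analytic, exponentially stable $C_0$-semigroup of contractions on $H$. It restricts to a semigroup of contractions on $E$ that is strongly continuous for $r>0$.
- **(H2)** The process $w_r=\int_0^rS(r-\rho)G\,dW_\rho$ has an $E$-continuous version, and $\sup_{r\le T}|w_r|_E$ has moments of all orders.
- **(H3)** $F:E\to E$ is Fréchet differentiable and dissipative for both norms. Each $F'(x)$ extends to a bounded operator on $H$, and $x\mapsto F'(x)h$ is continuous from $E$ to $H$ for each $h\in H$. For some $C$ and $m$,
$$|F(x)|_E+\|F'(x)\|_{L(E)}+\|F'(x)\|_{L(H)}\le C(1+|x|_E)^m.$$
- **(H4)** $\phi:E\to\mathbb R$ is bounded and continuous. The function $\psi$ is Borel and continuous in $x$. It satisfies $|\psi(r,x,0,0)|\le L$ and
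$$|\psi(r,x,y,z)-\psi(r,x,y',z')|\le L|y-y'|+L(1+|z|+|z'|)|z-z'|.$$

These conditions follow from Hypotheses 2.1 and 3.1 of [1]. We use the numbering of the arXiv version of that paper.

As usual, $X=X^{t,x}$ is the mild solution, and $(Y,Z)=(Y^{t,x},Z^{t,x})$ is the solution with $Y$ bounded. For $h\in H$, let $J_rh=\nabla_xX_rh$ be the mild solution of the linearized forward equation started at $h$. Set

$$v(t,x)=Y_t^{t,x},\qquad U_r^{h}=\frac1{r-t}\int_t^r\langle G^{-1}J_\rho h,dW_\rho\rangle .$$

**Theorem.** *Assume (H1)–(H4), and let $0\le t<T$. For $t\le s<T$ and $1\le p<\infty$, the map $x\mapsto Y_s^{t,x}$ is Gâteaux differentiable from $E$ to $L^p(\Omega)$, and its derivative extends continuously to directions in $H$. For all $t\le s\le T$, $x\in E$ and $h\in H$,*

$$
\mathbb E[\nabla_xY_s^{t,x}h]=\mathbb E\int_s^T\psi(r,X_r,Y_r,Z_r)\,U_r^h\,dr+\mathbb E[\phi(X_T)U_T^h],\tag{2}
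$$

*and the integral converges absolutely. Moreover, $x\mapsto\nabla v(t,x)h$ is continuous, and for some constants $C$ and $\ell$,*

$$|\nabla v(t,x)h|\le C(1+|x|_E)^\ell\,(T-t)^{-1/2-\alpha}|h|.\tag{3}$$

At $s=T$, the variable $Y_T=\phi(X_T)$ need not be differentiable, so the left side of (2) has to be read as $\nabla_x\mathbb E[Y_T]h$. For $s<T$ we prove that the two readings agree.

### Previous work

The linear formula is due to Bismut [2] and Elworthy–Li [7]. Fuhrman and Tessitore [9] proved (2) for Lipschitz generators in Hilbert spaces, with boundedly invertible noise. Masiero [13] treated quadratic generators in Hilbert spaces. In the present setting, (2) is the main result of Addona, Bandini and Masiero [1, Theorem 5.1]. Other gradient formulas appear in [8] for BSDEs and in [14] for linear equations in Banach spaces.

The proof in [1] follows the scheme of [13], and I know of no other proof in this setting. It has six stages:

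1. Mollify $\phi$ and $\psi$ along a Schauder basis, and prove that the approximate pairs $(Y,Z)$ converge (Proposition 3.6).
2. Differentiate the quadratic BSDE with smooth data, using [3] (Proposition 3.7).
3. Identify $Z$ with $\nabla v\,G$ (Theorem 3.10).
4. Prove $|Z_r|\le C(T-r)^{-1/2}$ by the method of [6, 13] (Proposition 3.12).
5. Prove (2) for Lipschitz generators (Theorems 4.3 and 4.4).
6. Remove the two mollifications in turn (Section 5).

### What is new

The proof below uses none of these stages. For $s>t$, the right side of (2) arises by telescoping the linear Bismut formula. The difficulty is the limit $s\downarrow t$, since $U_r^h$ has size $(r-t)^{-1/2-\alpha}$. To pass to this limit, it is enough that the first two moments of $\int_t^r|Z|^2$ are $O((r-t)^\gamma)$ for some $\gamma>\frac12+\alpha$.

Lemma 3 proves this for every $\gamma<1$. Its proof is the main new ingredient. It uses only the quadratic growth of the generator and the fact that $Y_r$ is a bounded continuous function of $X_r$.

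As a result, several assumptions of [1] are not needed:

- the Lipschitz continuity of $\psi$ in $x$;
- the Schauder basis of $E$;
- the strong dissipativity of $F$, and its differentiability on all of $H$.

We do not reprove the other results of [1], such as its gradient bounds uniform in $x$ or its applications to control.

The exponential transforms in Lemma 3 are standard for quadratic BSDEs [12], and the iteration over scales is of Campanato type. Multiplying two one-sided inequalities is borrowed from the classical proof of Kantorovich's inequality. In finite dimensions, small-time decay of $\int|Z|^2$ with some positive exponent appears in [16, 10]. There it rests on Hölder estimates that use heat kernel bounds or the Krylov–Safonov theory.

## 2. Notation and standard facts

Shift time so that the initial time is $0$ and the horizon is $\tau=T-t$. We use the filtration of the shifted Wiener process, and shift $\psi$ and $v$ accordingly.

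The letter $C$ denotes constants that depend only on $T$, on the data in (H1)–(H4), and on the exponents $p,\gamma$ in use. The symbol $C_x$ denotes a quantity $C(1+|x|_E)^\ell$. Neither depends on $t$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$.

Write $(S*g)(r)=\int_0^rS(r-\rho)g(\rho)\,d\rho$. For a scalar Lipschitz function $\chi$, Fubini's theorem gives the product rule

$$z=S(\cdot)z_0+S*g\quad\Longrightarrow\quad \chi z=S(\cdot)\chi(0)z_0+S*(\chi g+\chi'z).\tag{4}$$

Let $\mathcal H$ be the space of predictable $H$-valued processes with $\|u\|_{\mathcal H}^2=\mathbb E\int_0^\tau|u|^2<\infty$. Put $I_r(u)=\int_0^r\langle u,dW\rangle$. The variations of $X$ with respect to the initial point and to the noise solve the pathwise linear equations

$$Jh=S(\cdot)h+S*(F'(X)Jh),\qquad \eta^u=S*(F'(X)\eta^u+Gu).$$

We use four routine facts. The appendix derives them from dissipativity and the basic theory of bounded quadratic BSDEs.

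- **(F1)** $\|\sup_r|X_r|_E\|_p\le C_x$ for every $p<\infty$. Also $|J_rh|\le|h|$ and $|\eta_r^u|\le C\int_0^r|u|$.
- **(F2)** Let $h\in E$, and let $u$ be a deterministic step function with $Gu$ taking values in $E$. Let $X^\varepsilon$ be the solution with initial point $x+\varepsilon h$ and noise $W+\varepsilon\int_0^\cdot u$. Then, pathwise,
$$|X_r^\varepsilon-X_r|_E\le|\varepsilon|\Big(|h|_E+\int_0^r|Gu|_E\Big),\qquad \frac{X_r^\varepsilon-X_r}{\varepsilon}\to J_rh+\eta_r^u\ \text{ in }E.$$
- **(F3)** For $s>0$ and $h\in H$, the weight $U_s^h\in L^2(\Omega)$ depends continuously on $x\in E$.
- **(F4)** We have $|v|\le M$ for a constant $M$, each $v(r,\cdot)$ is continuous, and $Y_r=v(r,X_r)$.

Put $K=(1+\sup_r|X_r|_E)^m$. Analyticity gives $\|G^{-1}S(r)\|_{L(H)}\le Cr^{-\alpha}$. Applying $G^{-1}$ to the two linear equations and using (F1), we obtain

$$|G^{-1}J_rh|\le CKr^{-\alpha}|h|,\qquad |G^{-1}\eta_r^u|\le(1+CKr^{1-\alpha})\int_0^r|u|.\tag{5}$$

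The Burkholder–Davis–Gundy (BDG) inequality then gives, for every $p<\infty$,

$$\Big\|\sup_{r/2\le\rho\le r}|U_\rho^h|\Big\|_p\le C_x\,r^{-1/2-\alpha}|h|.\tag{6}$$

Finally, put $g_r=\psi(r,X_r,Y_r,Z_r)$. By (H4) and the bound on $Y$, there is a constant $\kappa$ such that

$$dY_r=-g_r\,dr+\langle Z_r,dW_r\rangle,\qquad |g_r|\le\kappa(1+|Z_r|^2).\tag{7}$$

## 3. The linear estimates

We begin with Bismut's integration by parts formula [2].

**Lemma 1.** *For $f\in C_b^1(H)$, $u\in\mathcal H$ and $0<r\le\tau$,*

$$\mathbb E[f(X_r)I_r(u)]=\mathbb E[\nabla f(X_r)\eta_r^u].$$

*Proof.* The subspace $H_0=\{k\in H:Gk\in E\}$ is dense in $H$. Indeed, it contains $G^{-1}S(\delta)E$ for every $\delta>0$. Since $G^{-1}S(\delta)$ is bounded on $H$, the closure of $H_0$ contains $G^{-1}S(\delta)Gk=S(\delta)k$ for all $k\in H$, and $S(\delta)k\to k$ as $\delta\downarrow0$.

By (F1), both sides of the identity are continuous linear functions of $u$. So we may take $u=1_\Gamma1_{(a,b]}k$, with $b\le r$, $\Gamma\in\mathcal F_a$ and $k\in H_0$.

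Let $X^\varepsilon$ start at $x$ and be driven by $W+\varepsilon\int_0^\cdot1_{(a,b]}k$. This shift does not affect $\Gamma$. The Cameron–Martin formula therefore gives

$$\mathbb E[1_\Gamma f(X_r^\varepsilon)]=\mathbb E\Big[1_\Gamma f(X_r)\,e^{\varepsilon\langle k,W_b-W_a\rangle-\varepsilon^2(b-a)|k|^2/2}\Big].$$

Differentiate at $\varepsilon=0$, using (F2) and dominated convergence. ∎

To remove the smoothness of $f$ we use the following *extension principle*: a finite signed Borel measure on $E$ that annihilates $C_b^1(H)$ is zero. This holds because its image in $H$ has zero Fourier transform, and Borel subsets of $E$ are Borel in $H$ by Kuratowski's theorem.

Part (a) of the next lemma is the linear Bismut formula, with the known freedom to stop the weight early [15]. Part (b) bounds how much of the variance of $f(X_r)$ is revealed by time $s$.

**Lemma 2.** *Let $f\in C_b(E)$ and $0<s\le r\le\tau$.*

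*(a) The function $x\mapsto\mathbb Ef(X_r)$ is Gâteaux differentiable. For $h\in E$, its derivative is continuous in $x$ and is given by*

$$\nabla_x\mathbb E[f(X_r)]\,h=\mathbb E[f(X_r)U_s^h].\tag{8}$$

*In particular, the right side does not depend on $s\in(0,r]$.*

*(b) If $s\le r/2$, then*

$$\operatorname{Var}\big(\mathbb E[f(X_r)\mid\mathcal F_s]\big)\le\frac{4s}{r}\,\mathbb E[f(X_r)^2]+C_x\,r\,\|f\|_\infty^2.\tag{9}$$

*Proof.* (a) Take $u=s^{-1}1_{(0,s]}G^{-1}Jh$, which lies in $\mathcal H$ by (5). Then $I_r(u)=U_s^h$. The product rule (4) gives $\eta_\rho^u=\min(\rho/s,1)J_\rho h$, so $\eta_r^u=J_rh$.

For $f\in C_b^1(H)$, Lemma 1 and (F2) now give (8). Integrating along a segment, and displaying the initial points, we get

$$\mathbb Ef(X_r^{x+h})-\mathbb Ef(X_r^x)=\int_0^1\mathbb E\big[f(X_r^{x+\theta h})\,U_s^{h,x+\theta h}\big]\,d\theta .$$

By the extension principle, this identity holds for all $f\in C_b(E)$. The expectation on the right is continuous in the initial point, by (F2) and (F3). This proves (a).

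(b) Put $\xi=f(X_r)$. By martingale representation, $\mathbb E[\xi\mid\mathcal F_s]=\mathbb E\xi+I_s(u)$ for some $u\in\mathcal H$ that vanishes after $s$. The variance in (9) is

$$\sigma^2:=\|u\|_{\mathcal H}^2=\mathbb E[\xi I_r(u)].$$

We construct a control that acts after time $s$ and has the same effect on $X_r$ as $u$:

$$\tilde u=(r-s)^{-1}1_{(s,r]}\,G^{-1}\eta^u.$$

Let $\Xi=(\int_0^s|u|^2)^{1/2}$. Then $\|\Xi\|_2=\sigma$, and BDG gives $\|\Xi\|_4\le C\|f\|_\infty$. By (5), Hölder's inequality and $\alpha<\frac12$,

$$\|\tilde u\|_{\mathcal H}\le\sqrt{\frac s{r-s}}\;\big\|(1+CKr^{1-\alpha})\,\Xi\big\|_2\le\sqrt{\frac{2s}r}\,(\sigma+d),\qquad d:=C_x\sqrt r\,\|f\|_\infty .$$

Let $\chi$ equal $1$ on $[0,s]$ and decrease linearly to $0$ at $r$. By (4), $\eta^{u-\tilde u}=\chi\eta^u$ on $[0,r]$, so $\eta_r^{u-\tilde u}=0$.

Keep $u$ and $\tilde u$ fixed. Lemma 1 gives $\mathbb E[f_1(X_r)I_r(u-\tilde u)]=0$ for every $f_1\in C_b^1(H)$. By the extension principle, this also holds for $f_1=f$. Hence, with $a=\sqrt{2s/r}\,\|\xi\|_2$,

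$$\sigma^2=\mathbb E[\xi I_r(\tilde u)]\le a(\sigma+d)\le\tfrac12\sigma^2+a^2+\tfrac12d^2.$$

Thus $\sigma^2\le2a^2+d^2$, which is (9). ∎

## 4. Small-time decay of the energy

Put $V_r=\int_0^r(1+|Z_\rho|^2)\,d\rho$.

**Lemma 3.** *For every $\gamma\in(0,1)$ and $0<r\le\tau$,*

$$\mathbb EV_r+\mathbb EV_r^2\le C_x\,(r/\tau)^\gamma .$$

*Proof.* **Step 1: two submartingales.** Put $\lambda=2\kappa+2$ and $c=1+\lambda\kappa e^{2\lambda M}$. Define

$$y_r=\lambda(Y_r-Y_0),\qquad N_r^\pm=e^{\pm y_r}-1+cr.$$

By (7) and Itô's formula,

$$
\begin{gathered}
dN^\pm=\beta^\pm\,dr\pm\lambda e^{\pm y}\langle Z,dW\rangle,\\
\beta^\pm=c+e^{\pm y}\big(\tfrac12\lambda^2|Z|^2\mp\lambda g\big)\ge e^{-2\lambda M}(1+|Z|^2).
\end{gathered}\tag{10}
$$

So $N^+$ and $N^-$ are bounded submartingales starting at $0$. Put

$$n^\pm(r)=\mathbb EN_r^\pm,\qquad n=n^++n^-.$$

These functions are nonnegative, nondecreasing and bounded by a constant $C$.

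We have $N_r^++N_r^-=2(\cosh y_r-1)+2cr\ge y_r^2+2r$. Since $y$ is bounded, we also have $(N_r^\pm)^2\le C(y_r^2+r)$. Therefore

$$\mathbb E(N_r^\pm)^2\le Cn(r).\tag{11}$$

By (10), $0\le V_r\le C\big(N_r^+-\lambda I_r(e^yZ)\big)$. Taking expectations gives $\mathbb EV_r\le Cn(r)$. Squaring, and using (11) and the Itô isometry, gives $\mathbb EV_r^2\le Cn(r)$. So it suffices to prove $n(r)\le C_x(r/\tau)^\gamma$.

**Step 2: multiply the two submartingale inequalities.** Let $0<s\le r/2$. The identity $(e^y-1)(e^{-y}-1)=-(e^y-1)-(e^{-y}-1)$ gives

$$\mathbb E[N_s^+N_s^-]\le-n(s)+Cs.\tag{12}$$

Write $\mathbb E[N_r^\pm\mid\mathcal F_s]=n^\pm(r)+\delta^\pm$, so that $\mathbb E\delta^\pm=0$. By (F4), $N_r^\pm$ is a bounded continuous function of $X_r$. Hence (9) and (11) give

$$\|\delta^\pm\|_2^2\le\varepsilon^2:=C\,\frac sr\,n(r)+C_x\,r.$$

By the submartingale property, both variables $n^\pm(r)+\delta^\pm-N_s^\pm$ are nonnegative. Multiply them and take expectations:

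$$
\begin{aligned}
0\le{}&n^+(r)n^-(r)-n^+(r)n^-(s)-n^-(r)n^+(s)+\mathbb E[N_s^+N_s^-]\\
&+\mathbb E[\delta^+\delta^--\delta^+N_s^--\delta^-N_s^+].
\end{aligned}
$$

Let $\mu=\min(n^+(r),n^-(r))$. The first three terms sum to at most $\mu n(r)-\mu n(s)$. The fourth is bounded by (12). By (11), the last is at most

$$\varepsilon^2+C\varepsilon\sqrt{n(s)}\le\tfrac12n(s)+C\varepsilon^2.$$

Consequently,

$$(\tfrac12+\mu)\,n(s)\le\mu\,n(r)+C\varepsilon^2+Cs.$$

Since $2\mu\le n(r)$ and $\tau\le T$, we obtain

$$n(s)\le\Big(\frac{n(r)}{1+n(r)}+C_1\frac sr\Big)\,n(r)+B\,\frac r\tau .\tag{13}$$

Here $C_1$ is a constant, and $B\ge1$ is of the form $C_x$.

**Step 3: iterate.** Since $n\le C$, there is a constant $q<1$ with $n/(1+n)\le q$. Choose $\theta\in(0,\frac12]$ so small that

$$q+C_1\theta<1,\qquad C_1\theta\le\theta^\gamma/4.$$

Put $a_j=n(\theta^j\tau/B)$. Then (13) reads

$$a_{j+1}\le\Big(\frac{a_j}{1+a_j}+C_1\theta\Big)a_j+\theta^j.$$

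In particular $a_{j+1}\le(q+C_1\theta)a_j+\theta^j$. So there is $j_0$, independent of $x$ and $\tau$, such that $a_j\le\theta^\gamma/4$ for $j\ge j_0$. For these $j$ the recursion improves to

$$a_{j+1}\le\tfrac12\theta^\gamma a_j+\theta^{\gamma j}.$$

Thus $b_j=\theta^{-\gamma j}a_j$ satisfies $b_{j+1}\le b_j/2+\theta^{-\gamma}$ for $j\ge j_0$. Hence $a_j\le C\theta^{\gamma j}$ for all $j$. Since $n$ is nondecreasing and bounded, $n(r)\le C(Br/\tau)^\gamma$ for all $r\in(0,\tau]$. ∎

## 5. Proof of the theorem

Fix $h\in E$ and write $U=U^h$. For $0\le s\le\tau$, let $D_s(x,h)$ denote the right side of (2):

$$D_s(x,h)=\mathbb E\int_s^\tau g_rU_r\,dr+\mathbb E[Y_\tau U_\tau].$$

**Step 1: absolute convergence.** Since $\alpha<\frac12$, we can choose $\gamma<1$ and $p\in(1,2)$ such that

$$\nu:=\gamma/p-\tfrac12-\alpha>0.$$

As $V_r^p\le V_r+V_r^2$, Lemma 3 gives $\|V_r\|_p\le C_x(r/\tau)^{\gamma/p}$. By (6), (7) and Hölder's inequality,

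$$\mathbb E\int_{r/2}^r|g_\rho U_\rho|\,d\rho\le C_x\,\tau^{-1/2-\alpha}(r/\tau)^\nu|h|.$$

Summing over $r=s,s/2,s/4,\dots$ gives

$$\mathbb E\int_0^s|g_\rho U_\rho|\,d\rho\le C_x\,\tau^{-1/2-\alpha}(s/\tau)^\nu|h|.\tag{14}$$

So $D_s$ is well defined for all $s\in[0,\tau]$ and is linear in $h$, with

$$|D_s(x,h)|\le C_x\,\tau^{-1/2-\alpha}|h|.\tag{15}$$

By (14), $D_s(\cdot,h)\to D_0(\cdot,h)$ uniformly on bounded subsets of $E$ as $s\downarrow0$.

**Step 2: the derivative of $\mathbb EY_s$ for $s>0$.** Let $0<a<b\le\tau$. Lemma 2(a), with $f=v(b,\cdot)$, gives $\mathbb E[Y_bU_b]=\mathbb E[Y_bU_a]$. Since $U_a$ is $\mathcal F_a$-measurable and square integrable, (7) yields

$$\mathbb E[Y_aU_a]-\mathbb E[Y_bU_b]=\mathbb E[(Y_a-Y_b)U_a]=\mathbb E\int_a^bg_rU_a\,dr.$$

Sum this identity over a partition of $[s,\tau]$, and let the mesh tend to $0$. The process $U$ is continuous on $[s,\tau]$, and $\kappa V_\tau\sup_{[s,\tau]}|U|$ is an integrable majorant by Lemma 3 and (6). We obtain $\mathbb E[Y_sU_s]=D_s(x,h)$.

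By Lemma 2(a) with $f=v(s,\cdot)$, the function $D_s(\cdot,h)$ is therefore continuous, and

$$\nabla_x\mathbb E[Y_s]\,h=D_s(x,h)\qquad(0<s\le\tau).\tag{16}$$

This includes the endpoint $s=\tau$ of (2).

**Step 3: the initial time.** By (16),

$$\mathbb EY_s^{x+h}-\mathbb EY_s^x=\int_0^1D_s(x+\theta h,h)\,d\theta .$$

Let $s\downarrow0$. Since $Y$ is bounded and continuous in time, Step 1 gives

$$v(0,x+h)-v(0,x)=\int_0^1D_0(x+\theta h,h)\,d\theta .$$

The function $D_0(\cdot,h)$ is continuous, being a locally uniform limit of continuous functions. Hence $v(0,\cdot)$ is Gâteaux differentiable, and $\nabla v(0,x)h=D_0(x,h)$. This is (2) at the initial time, and (15) is (3).

**Step 4: intermediate times.** Let $0<s<\tau$. The initial time was arbitrary, so Step 3 also applies to $v(s,\cdot)$. This function is therefore Gâteaux differentiable and, by (3), Lipschitz on bounded sets. By (F2) and (F4), we have pathwise

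$$\frac{Y_s^{x+\varepsilon h}-Y_s^x}{\varepsilon}\longrightarrow\nabla v(s,X_s)J_sh.$$

For $|\varepsilon|\le1$ these quotients are bounded by

$$C(\tau-s)^{-1/2-\alpha}(1+|X_s|_E+|h|_E)^\ell\,|h|_E .$$

By (F1) they converge in every $L^p(\Omega)$. Hence $\mathbb E[\nabla_xY_sh]=\nabla_x\mathbb E[Y_s]h$, and (16) gives (2).

Finally, by (3) and (F1), the map $h\mapsto\nabla v(s,X_s)J_sh$ is bounded from the $H$-norm into $L^p(\Omega)$. Step 1 holds unchanged for $h\in H$. Since $E$ is dense in $H$, all the assertions extend to $h\in H$. ∎

## Appendix. Proofs of the standard facts

This material is classical; compare [4, 5] for the forward equation and [3, 12] for the backward one. We include the proofs so that no lemma of [1] is needed.

### A dissipativity estimate

Work in either $E$ or $H$, with norm $\|\cdot\|$. Let $z$ be bounded and satisfy $z=S(\cdot)z_0+S*(b+k)$, with $b$ and $k$ integrable. Suppose that $b(r)=\Phi_r(z(r))$, where each $\Phi_r$ is continuous and dissipative and $\Phi_r(0)=0$. Then

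$$\|z(r)\|\le\|z_0\|+\int_0^r\|k\|.\tag{17}$$

To see this, note that dissipativity gives, at each time and as $\varepsilon\downarrow0$,

$$\|z+\varepsilon b\|\le\|z+\varepsilon b-\varepsilon\Phi_r(z+\varepsilon b)\|=\|z\|+o(\varepsilon).$$

Thus $o_\varepsilon:=\varepsilon^{-1}(\|z+\varepsilon b\|-\|z\|)^+$ tends to $0$ pointwise, and it is at most $\|b\|$. Apply (4) with $\chi(r)=e^{r/\varepsilon}$. Since $S$ is contractive,

$$e^{r/\varepsilon}\|z(r)\|\le\|z_0\|+\int_0^re^{\rho/\varepsilon}\big(\varepsilon^{-1}\|z\|+o_\varepsilon+\|k\|\big)\,d\rho .$$

Gronwall's lemma gives $\|z(r)\|\le\|z_0\|+\int_0^r(o_\varepsilon+\|k\|)$. Letting $\varepsilon\downarrow0$ proves (17).

### Proof of (F1) and (F2)

Put $\zeta=S(\cdot)x+w$. Since $F$ is Lipschitz on bounded sets, the equation $X=\zeta+S*F(X)$ has a unique local solution for each path. Apply (17) to $X-\zeta$, with $\Phi_r=F(\zeta_r+\cdot)-F(\zeta_r)$. This gives

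$$|X_r-\zeta_r|_E\le\int_0^r|F(\zeta)|_E.$$

So the solution is global, and (H2) and (H3) give the moment bound.

Differentiating the dissipativity inequality in $H$ gives $\langle F'(x)h,h\rangle\le0$ for $h\in E$, and then for $h\in H$ by density. The other two bounds in (F1) now follow from (17) in $H$, with $\Phi_r=F'(X_r)$.

The bound in (F2) is (17) in $E$, applied to $X^\varepsilon-X$ with $\Phi_r=F(X_r+\cdot)-F(X_r)$. By that bound and (H3),

$$F(X^\varepsilon)-F(X)=F'(X)(X^\varepsilon-X)+\varepsilon R_\varepsilon ,$$

where, for each path, $R_\varepsilon\to0$ in $E$ pointwise and boundedly in time. Gronwall's lemma gives the limit in (F2).

### Proof of (F3)

Let $x_j\to x$ with $|x_j-x|_E\le1$, and let $X^j$ and $J^j$ correspond to $x_j$. By (F2) and (H3), the process $\Delta_j=(F'(X^j)-F'(X))Jh$ tends to $0$ pointwise and is bounded by $CK|h|$. By (17),

$$|J_r^jh-J_rh|\le\int_0^r|\Delta_j|\to0.$$

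Hence $F'(X^j)J^jh-F'(X)Jh\to0$ pointwise, again with the bound $CK|h|$. Convolving with $G^{-1}S$ and using dominated convergence, we get $G^{-1}(J^j-J)h\to0$ in $\mathcal H$. The Itô isometry gives (F3).

### Proof of (F4)

We quote two results. The first is the well-posedness theorem that defines $(Y,Z)$.

- **Well-posedness** ([12]; see [3, Section 4] for cylindrical noise). Assume (H4), and let $X$ be any predictable $E$-valued process. Then the backward equation has a unique solution with $Y$ bounded and continuous and $Z\in\mathcal H$. Moreover $|Y|\le M$, where $M$ depends only on $T$, $L$ and $\|\phi\|_\infty$.
- **BMO inequalities** ([11]; recalled in [3, Section 3]). Suppose that $\mathbb E[\int_\vartheta^\tau|b|^2\mid\mathcal F_\vartheta]\le R$ for all stopping times $\vartheta\le\tau$. Then $\int_0^\tau|b|^2$ has moments of all orders. The stochastic exponential of $I(b)$ is a martingale bounded in $L^q$, where $q>1$ and the bound depend only on $R$.

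The computation (10) uses only (7) and the bound on $Y$. It shows that the $Z$ of every such solution satisfies the BMO condition, with one constant $R$.

Start two solutions of (1) at time $s$, from $\mathcal F_s$-measurable points $\xi$ and $\xi'$ in $E$. By (H4), the difference of their generators can be written as

$$\Delta+a(Y-Y')+\langle b,Z-Z'\rangle,$$

where $|a|\le L$, $|b|\le L(1+|Z|+|Z'|)$, and

$$\Delta_r=\psi(r,X_r,Y_r,Z_r)-\psi(r,X'_r,Y_r,Z_r).$$

Remove $b$ by Girsanov's theorem and $a$ by an integrating factor. With $q'$ conjugate to $q$, Hölder's inequality gives

$$\mathbb E|Y_s-Y_s'|\le C\,\Big\||\phi(X_\tau)-\phi(X'_\tau)|+\int_s^\tau|\Delta_r|\,dr\Big\|_{q'}.$$

We have $|X_r-X_r'|_E\le|\xi-\xi'|_E$ and $|\Delta|\le2\kappa(1+|Z|^2)$. By dominated convergence, the right side tends to $0$ when $\xi'\to\xi$ almost surely.

For a deterministic starting point, we can solve in the filtration of the increments of $W$ after $s$. By uniqueness, $Y_s$ is then deterministic, and the last estimate shows that $v(s,\cdot)$ is continuous.

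Uniqueness also gives $Y_s=v(s,\xi)$ when $\xi$ takes finitely many values. The last estimate extends this identity to every $\xi$. Taking for $\xi$ the value at time $s$ of the original forward process proves (F4). ∎

## References

1. D. Addona, E. Bandini, F. Masiero, *A nonlinear Bismut–Elworthy formula for HJB equations with quadratic Hamiltonian in Banach spaces*, NoDEA 27 (2020), no. 4; arXiv:1903.09052.
2. J.-M. Bismut, *Martingales, the Malliavin calculus and hypoellipticity under general Hörmander's conditions*, Z. Wahrsch. Verw. Gebiete 56 (1981), 469–505.
3. P. Briand, F. Confortola, *BSDEs with stochastic Lipschitz condition and quadratic PDEs in Hilbert spaces*, Stochastic Process. Appl. 118 (2008), 818–838; section numbers as in arXiv:math/0701849.
4. S. Cerrai, *Second Order PDE's in Finite and Infinite Dimension*, Lecture Notes in Math. 1762, Springer, 2001.
5. G. Da Prato, J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, 2nd ed., Cambridge University Press, 2014.
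6. F. Delbaen, Y. Hu, X. Bao, *Backward SDEs with superquadratic growth*, Probab. Theory Related Fields 150 (2011), 145–192.
7. K. D. Elworthy, X.-M. Li, *Formulae for the derivatives of heat semigroups*, J. Funct. Anal. 125 (1994), 252–286.
8. X. Fan, M. Röckner, S.-Q. Zhang, *A unified approach to gradient type formulas for BSDEs and some applications*, arXiv:2103.06761.
9. M. Fuhrman, G. Tessitore, *The Bismut–Elworthy formula for backward SDEs and applications to nonlinear Kolmogorov equations and control in infinite dimensional spaces*, Stoch. Stoch. Rep. 74 (2002), 429–464.
10. J. Jackson, *On quasilinear parabolic systems and FBSDEs of quadratic growth*, arXiv:2206.08334.
11. N. Kazamaki, *Continuous Exponential Martingales and BMO*, Lecture Notes in Math. 1579, Springer, 1994.
12. M. Kobylanski, *Backward stochastic differential equations and partial differential equations with quadratic growth*, Ann. Probab. 28 (2000), 558–602.
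13. F. Masiero, *A Bismut–Elworthy formula for quadratic BSDEs*, Stochastic Process. Appl. 125 (2015), 1945–1979.
14. J. van Neerven, *A Bismut–Elworthy–Li formula for linear stochastic evolution equations in Banach spaces*, arXiv:2608.02417.
15. A. Thalmaier, *On the differentiation of heat semigroups and Poisson integrals*, Stoch. Stoch. Rep. 61 (1997), 297–321.
16. H. Xing, G. Žitković, *A class of globally solvable Markovian quadratic BSDE systems and applications*, Ann. Probab. 46 (2018), 491–550.
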